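\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\textbf{A proof of Bertrand's theorem using a third order identity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bertrand's theorem for forces of class $C^1$.
The two admissible force laws are read off from one identity, obtained by differentiating
a power of the inverse radius three times.
\end{abstract}

\section{Introduction and main results}

Bertrand's theorem~\cite{Bertrand}, which dates from 1873, says that the laws of Hooke and
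Newton are the only central attractions under which every slight perturbation of a circular
motion is again periodic. Ortega and Rojas~\cite{OR} proved it for forces of class $C^1$ by
classifying certain families of isochronous potentials. The purpose of this note is to give
a simpler proof of both results.

The usual proofs first show that the force is a power of the distance, and their main work
is then to find the exponent. Some compute higher order terms in the expansion of nearly
circular orbits~\cite{Albouy,Brown,Fejoz}. Others follow Bertrand and evaluate the apsidal
angle in a singular limit, with separate cases according to the exponent~\cite{Arnold}; the
most elementary versions known to us are~\cite{Chin,GW}. When periodicity is assumed only
near circular motions, this route also needs an analytic continuation to reach the limit.
A third group inverts an Abel integral equation~\cite{GBM,Tiko}, or applies Urabe's
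theory~\cite{OR}, and then resorts to an expansion or to a limit. We replace these arguments
by the identity~\eqref{key} below. It follows from the chain rule, covers all exponents at
once, and is applied to a single orbit.

Given $\Phi\in C^2(0,\infty)$, consider the equations
\begin{equation}\label{family}
u''+V_\lambda'(u)=0,\qquad V_\lambda(u)=\frac{u^2}{2}+\lambda\Phi(u),\qquad \lambda>0,
\end{equation}
for a positive function $u=u(\theta)$. A point $c$ is a \emph{non-degenerate center} of a
potential $V$ if $V'(c)=0<V''(c)$. The \emph{small oscillations} around it are the solutions
$u_\epsilon$ of
\begin{equation}\label{ivp}
u''+V'(u)=0,\qquad u(0)=c+\epsilon,\quad u'(0)=0,
\end{equation}
with $\epsilon\neq0$ small. They are periodic and non-constant (see Lemma~\ref{small}).

\begin{thm}\label{fam}
Let $D\subset\R$ be a finite or countable set. Suppose that
\begin{itemize}
\item[\rm(a)] for some $\lambda>0$, equation~\eqref{family} has a non-constant periodic
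solution;
\item[\rm(b)] for each $\lambda>0$ and each non-degenerate center of $V_\lambda$, all
sufficiently small oscillations around it have their minimal period in $D$.
\end{itemize}
Then $\Phi'(u)=-K$ or $\Phi'(u)=-Ku^{-3}$ on $(0,\infty)$, with $K>0$. The minimal period of
the small oscillations is $2\pi$ or $\pi$, respectively.
\end{thm}

In~\cite{OR} the family is called $T$-isochronous if some $V_\lambda$ has an equilibrium,
none has two, and the non-constant solutions near each equilibrium have minimal period $T$.
Such a family satisfies (a) and (b) with $D=\{T\}$. Hence Theorem~\ref{fam}, with the converse
noted in Remark~\ref{converse}, contains~\cite[Theorem~1.1]{OR}. We do not require the
equilibrium to be unique. As a result the next theorem follows at once by taking $D=\pi\Q$,
with no discussion of multiple, unstable or degenerate circular orbits.

\begin{thm}[Bertrand's theorem]\label{bertrand}
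Let $\phi\in C^1(0,\infty)$ be positive at some point. Suppose that each circular orbit of
\begin{equation}\label{central}
\ddot z=-\phi(|z|^2)\,z,\qquad z\in\C\setminus\{0\},
\end{equation}
has a neighborhood in phase space in which every initial condition gives a periodic solution.
Then $\phi(\eta)=K$ or $\phi(\eta)=K\eta^{-3/2}$ on $(0,\infty)$, with $K>0$.
\end{thm}

This is~\cite[Theorem~1.2]{OR}.\footnote{We have corrected two misprints in the arXiv version
of~\cite{OR}. Its Theorem~1.1 has $\Phi$ proportional to $u^{-4}$, while its proof gives
$u^{-2}$. Its Theorem~1.2 has $K<0$, while attraction requires $K>0$.}
Our reduction to power laws is Bertrand's, arranged much as in~\cite[Section~3]{OR}. Conditions
close to (a) and (b) are used for smooth potentials by Zagryadskii, Kudryavtseva and
Fedoseev~\cite{ZKF}, who also pass from a non-circular orbit to a non-degenerate center. The
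part that is new, to our knowledge, is the determination of the exponent by means
of~\eqref{key}.

Section~\ref{sec:2} contains the identity and a standard lemma on small oscillations.
Theorems~\ref{fam} and~\ref{bertrand} are proved in Sections~\ref{sec:3} and~\ref{sec:4}.
Beyond calculus, the proofs use only existence, uniqueness and continuous dependence for
ordinary differential equations.

\section{Remarks on the half-period}\label{sec:2}

The first lemma is the heart of the proof.

\begin{lema}\label{main}
Let $\omega>0$ and $\mu$ be constants, and let $u$ be a positive solution of
\begin{equation}\label{power}
u''+u=\mu\,u^{1-\omega^2}
\end{equation}
on $[0,\pi/\omega]$. If $u'$ vanishes at both end points and nowhere in between, then
$\omega=1$ or $\omega=2$.
\end{lema}

\begin{proof}
Put $m=(\omega^2+2)/3$ and $v=u^m$. The equation says that $u^{3(m-1)}(u''+u)$ is constant.
Differentiating this product we get
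\[
uu'''+3(m-1)u'u''=-(3m-2)uu'=-\omega^2uu'.
\]
On the other hand, the chain rule gives
\[
v'''=mu^{m-2}\bigl(uu'''+3(m-1)u'u''\bigr)+m(m-1)(m-2)\,u^{m-3}(u')^3.
\]
Since $v'=mu^{m-1}u'$, it follows that
\begin{equation}\label{key}
\boxed{\;v'''+\omega^2v'=m(m-1)(m-2)\,u^{m-3}(u')^3.\;}
\end{equation}
Multiply by $\sin\omega\theta$ and integrate. As $v'$ vanishes at both end points,
\[
m(m-1)(m-2)\int_0^{\pi/\omega}u^{m-3}(u')^3\sin\omega\theta\,d\theta
=\Bigl[v''\sin\omega\theta-\omega v'\cos\omega\theta\Bigr]_0^{\pi/\omega}=0.
\]
The integrand has no zero in $(0,\pi/\omega)$, so the integral is not zero. Since $m>0$, we
conclude that $m=1$ or $m=2$; that is, $\omega^2=1$ or $\omega^2=4$.
\end{proof}

\begin{rem}
Testing against a sine is Sturm's comparison argument. Raising the unknown to a power chosen
to cancel a term is a familiar device in rigidity theorems for semilinear elliptic equations,
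see for instance~\cite{BVV}. For $m=2$, identity~\eqref{key} is the classical linearization of
the Ermakov--Pinney equation, cf.~\cite{Pinney}. The conclusion of the lemma can also be drawn
from the monotonicity of the apsidal angle~\cite{Castelli,Rojas}, a stronger and harder result
that we do not use.
\end{rem}

The second lemma is well known. We include a proof to make clear that two derivatives of the
potential suffice.

\begin{lema}\label{small}
Let $V$ be of class $C^2$, with $V'(c)=0$ and $V''(c)=\omega^2$, $\omega>0$. There is a
continuous function $\tau$, defined near $0$, with $\tau(0)=\pi/\omega$ and the following
property. For small $\epsilon\neq0$, the solution $u_\epsilon$ of~\eqref{ivp} has minimal
period $2\tau(\epsilon)$, and $\tau(\epsilon)$ is the first positive zero of $u_\epsilon'$.
\end{lema}

\begin{proof}
Since $u_0\equiv c$, the solution $u_\epsilon$ exists on $[0,2\pi/\omega]$ for small
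$|\epsilon|$. Let $y_\epsilon$ solve
\[
y''+V''(u_\epsilon(\theta))\,y=0,\qquad y(0)=0,\quad y'(0)=1.
\]
Then $y_0=\omega^{-1}\sin\omega\theta$, the map $\epsilon\mapsto y_\epsilon\in
C^1[0,2\pi/\omega]$ is continuous, and all zeros of $y_\epsilon$ are simple. Hence, for small
$|\epsilon|$, the first positive zero $\tau(\epsilon)$ of $y_\epsilon$ exists and depends
continuously on $\epsilon$. The function $u_\epsilon'$ solves the same linear equation, so
$u_\epsilon'=-V'(c+\epsilon)\,y_\epsilon$, where $V'(c+\epsilon)\neq0$ for small
$\epsilon\neq0$. Thus $0$ and $\tau(\epsilon)$ are consecutive zeros of $u_\epsilon'$. By
uniqueness $u_\epsilon$ is even about each of these two points. Being strictly monotone between
them, it has minimal period $2\tau(\epsilon)$.
\end{proof}

\section{Proof of Theorem~\ref{fam}}\label{sec:3}

In terms of the $C^1$ function $\Psi(u)=-\Phi'(u)/u$, equation~\eqref{family} reads
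\begin{equation}\label{psi}
u''=\bigl(\lambda\Psi(u)-1\bigr)u.
\end{equation}
We first check that the open set
\[
S=\{c>0:\ \Psi(c)>0,\ \Psi'(c)<0\}
\]
is not empty. Let $\alpha<\beta$ be the minimum and the maximum of the solution given by~(a).
By uniqueness, $u'$ and $u''$ cannot vanish together. So $u''>0$ at the minimum and $u''<0$ at
the maximum, which means that $\Psi(\alpha)>1/\lambda>\Psi(\beta)$. If $\gamma$ is the first
point of $(\alpha,\beta)$ where $\Psi=1/\lambda$, the mean value theorem on $[\alpha,\gamma]$
provides a point of $S$.

Each $c\in S$ is a non-degenerate center of $V_\lambda$ for $\lambda=1/\Psi(c)$, with frequency
$\omega(c)>0$ given by
\begin{equation}\label{omega}
\omega(c)^2=V_\lambda''(c)=-\frac{c\,\Psi'(c)}{\Psi(c)}.
\end{equation}
We now use twice the fact that a continuous function on an interval with at most countably
many values is constant. First, for fixed $c\in S$, it applies by~(b) to the function $\tau$
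of Lemma~\ref{small} near $0$. Therefore
\begin{equation}\label{iso}
2\tau(\epsilon)=\frac{2\pi}{\omega(c)}\in D\qquad\text{for all small }\epsilon.
\end{equation}
Second, by~\eqref{iso} it applies to $c\mapsto\omega(c)$ on a connected component $J$ of $S$.
So $\omega$ is constant on $J$, and integrating~\eqref{omega} gives
\[
\Psi(u)=Ku^{-\omega^2}\quad\text{on }J,\qquad K>0.
\]
By this formula and the continuity of $\Psi$ and $\Psi'$, an end point of $J$ in $(0,\infty)$
would belong to $S$. This is impossible for a component of an open set, so $J=(0,\infty)$.

Equation~\eqref{psi} is therefore~\eqref{power} with $\mu=\lambda K$. By~\eqref{iso}, a
sufficiently small oscillation satisfies the hypothesis of Lemma~\ref{main}, and so $\omega=1$
or $\omega=2$. Since $\Phi'(u)=-Ku^{1-\omega^2}$ and the minimal period is $2\pi/\omega$, the
theorem is proved.\qed

\begin{rem}\label{converse}
The converse also follows from~\eqref{key}, which holds for every positive solution
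of~\eqref{power}. If $\omega\in\{1,2\}$, then $m=\omega$ and the right hand side vanishes, so
\[
u^\omega=A+B\cos\omega(\theta-\theta_0).
\]
Each $V_\lambda$ has exactly one equilibrium, and the non-constant solutions near it have
$0<|B|<A$. Thus the family is $(2\pi/\omega)$-isochronous. With $u=1/r$ these are the polar
equations of ellipses having a focus ($\omega=1$) or the center ($\omega=2$) at the origin.
\end{rem}

\section{Proof of Theorem~\ref{bertrand}}\label{sec:4}

Let $z=re^{i\theta}$ be a solution of~\eqref{central} with angular momentum
$C=r^2\dot\theta>0$. Following Clairaut, regard $u=1/r$ as a function of $\theta$. Then
$\dot r=-Cu'$ and $\ddot r=-C^2u^2u''$, so the radial equation
$\ddot r-C^2r^{-3}=-\phi(r^2)r$ becomes~\eqref{family} with
\[
\lambda=C^{-2},\qquad \Phi'(u)=-u^{-3}\phi(u^{-2}).
\]
If $z$ is periodic, then over each period $\theta$ increases by $2\pi n$ for some integer
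$n\geq1$, and $2\pi n$ is a period of $u$. In that case $u$ is either constant or has its
minimal period in $D=\pi\Q$. Let us verify the hypotheses of Theorem~\ref{fam}.

(a) Choose $r_0>0$ and $\nu>0$ with $\phi(r_0^2)=\nu^2$. Then $r_0e^{i\nu t}$ is a circular
motion. Add a small non-zero radial component to its initial velocity. The resulting solution
has $C>0$ and is periodic by hypothesis, and the corresponding $u$ is periodic and not
constant.

(b) Let $c$ be a non-degenerate center of $V_\lambda$ and put $C=\lambda^{-1/2}$. The function
$u_\epsilon$ corresponds to the solution of~\eqref{central} with
\[
z(0)=\frac1{c+\epsilon},\qquad \dot z(0)=iC(c+\epsilon).
\]
This solution is circular for $\epsilon=0$, and hence periodic for small $\epsilon$. So the
small oscillations have their minimal period in $D$.

Theorem~\ref{fam} now shows that $\phi(u^{-2})=-u^3\Phi'(u)$ equals $Ku^3$ or $K$, with $K>0$.
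That is, $\phi(\eta)=K\eta^{-3/2}$ or $\phi(\eta)=K$.\qed

\begin{rem}
Bertrand's theorem is often stated under a different hypothesis: all orbits with $C\neq0$ that
stay in a compact annulus are closed, and at least one of them is not circular. The same proof
applies. The non-circular orbit gives~(a), and (b) holds because small oscillations stay in a
compact annulus by Lemma~\ref{small}.
\end{rem}

\end{document}
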